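# Which moment-angle complexes are formal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Buchstaber–Panov formality problem for all flag complexes, all graphs, and all simple polytopes of dimension at most four. In these cases the moment-angle complex is formal exactly when the 1-skeleton has none of eight six-vertex graphs as an induced minor. Equivalently, the 1-skeleton is built from vertices and cycles by joins and clique sums. In particular, a flag simple polytope has a formal moment-angle manifold if and only if it is a product of polygons and segments. For general complexes we prove that deciding formality is coNP-hard, already for 2-complexes and for simplicial spheres.

## 1. Introduction

Let $K$ be a finite simplicial complex with vertex set $V$, without ghost vertices, and let $\mathcal Z_K=(D^2,S^1)^K$ be its moment-angle complex. If $K$ is dual to the boundary of a simple polytope $P$, this is the moment-angle manifold $\mathcal Z_P$. Buchstaber and Panov asked for which $K$ and $P$ these spaces are rationally formal ([BP1, Problem 8.28], restated as [Li, Problem 4.5]).

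### Previous results

Baskakov [Ba] found the first non-formal examples. Denham–Suciu [DS] and Grbić–Linton [GL1] showed that a nontrivial triple Massey product of *degree-three* classes exists exactly when the graph of $K$ contains one of eight graphs as an induced subgraph. Grbić and Linton [GL2] also transported Massey products along edge contractions satisfying the link condition.

Limonchenko [Li, Theorem 4.10] solved the formality problem for graph-associahedra and their multiwedges. Zhuravleva [Zh] proved non-formality for Pogorelov polytopes.

In the positive direction, for flag $K$ the space $\mathcal Z_K$ is homotopy equivalent to a wedge of spheres exactly when the graph of $K$ is chordal [GPTW]. Formality is also known for families of moment-angle manifolds that are, at least rationally, connected sums of sphere products. See Amelotte–Briggs [AB], Kovyrshina–Panov [KP] and the references there. To my knowledge, no criterion was known for flag complexes, for flag polytopes, or for all 3-polytopes.

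### New results

A *hole* is an induced cycle of length at least four. An *induced minor* is a graph obtained by deleting vertices and contracting edges. The *join* of two graphs adds all edges between them. A *clique sum* glues two graphs along a possibly empty clique, deleting no edges.

Let $\mathcal C$ be the smallest class of graphs that contains the one-vertex graph and all cycles and is closed under joins and clique sums.

An *obstruction* is a graph on $\{1,\dots,6\}$ whose **non-edges** are $12,23,34,45,56$ together with

- a subset of $\{15,16,26\}$ (type I), or
- a subset of $\{13,46\}$ (type II).

Up to isomorphism these are the eight graphs of [GL1].

**Theorem A.** *Let $K$ be a flag complex, a skeleton of a flag complex (for example, any graph), or a simplicial sphere of dimension at most $3$. Let $G$ be its 1-skeleton. The following are equivalent.*

1. *$\mathcal Z_K$ is formal.*
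2. *Every defined triple Massey product in $H^*(\mathcal Z_K;\mathbb Q)$ contains zero.*
3. *No obstruction is an induced minor of $G$.*
4. *$G\in\mathcal C$.*

*The same equivalences hold with $\mathcal Z_K$ replaced by $(D^{r_i+1},S^{r_i})^K$ for any fixed integers $r_i\ge1$, or by the Koszul complex of the face ring $k[K]$ over any field $k$. The implications $1\Rightarrow2\Rightarrow3\Rightarrow4$ hold for every complex $K$. Condition 4 can be tested in polynomial time.*

**Theorem B.** *Let $P$ be a simple polytope, considered up to combinatorial equivalence.*

1. *If $P$ is flag, $\mathcal Z_P$ is formal if and only if $P$ is a product of polygons and segments.*
2. *If $\dim P=3$, $\mathcal Z_P$ is formal if and only if $P$ is a connected sum, at vertices, of tetrahedra and prisms.*
3. *If $\dim P\le4$, $\mathcal Z_P$ is formal if and only if the facet adjacency graph of $P$ lies in $\mathcal C$. This equivalence fails in dimension $5$.*

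**Theorem C.** *Let $K$ be flag with graph $G$, and let $W_G$ be the right-angled Coxeter group of $G$. The following are equivalent: the real moment-angle complex $\mathcal R_K=(D^1,S^0)^K$ is formal; the group $[W_G,W_G]$ is 1-formal; $G\in\mathcal C$.*

**Theorem D.** *Deciding from the list of facets of $K$ whether $\mathcal Z_K$ is formal is coNP-hard. This holds for 2-dimensional complexes with chordal 1-skeleton, and also for simplicial spheres.*

So, unless NP = coNP, formality for general complexes has no efficiently checkable certificate such as condition 4. The spheres in Theorem D are not claimed to be polytopal, and we do not classify non-flag polytopes of dimension at least five.

## 2. The structure theorem for graphs

Write $N(D)$ for the set of vertices outside $D$ that have a neighbour in $D$. A vertex set is *anticonnected* if it is connected in the complement graph $\overline G$. A *clique cutset* is a possibly empty clique whose removal leaves a disconnected graph.

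Throughout this section, $G$ has no obstruction as an induced minor.

**Lemma 1.** *Let $C$ be a hole of length at least five, and let $D$ be a connected set disjoint from $C$. If $N(D)\cap C$ is not a clique, then $C\subseteq N(D)$.*

*Proof.* Suppose not. Delete all other vertices and contract $D$ to a vertex $x$. On $C$, this vertex has nonadjacent neighbours $s,t$ and a non-neighbour $w$.

We first reduce to $|C|=5$. Let $|C|\ge6$. If the $s$–$t$ arc avoiding $w$ has at least three edges, contract one of them. Otherwise the arc through $w$ has at least four edges, and we contract one not incident to $w$. The properties of $s,t,w$ are preserved.

When $|C|=5$, the complement of $C$ is a 5-cycle on which $s,t$ are consecutive. Walking along it, we find three consecutive vertices that are respectively a neighbour, a neighbour and a non-neighbour of $x$. Label them $3,4,5$, label the next two $1,2$, and put $x=6$. This is an obstruction of type I. ∎

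**Theorem 2.** *The graph $G$ is a single vertex, is a hole, is a join, or has a clique cutset. Consequently $G\in\mathcal C$.*

*Proof.* The second assertion follows from the first by induction, since the hypothesis passes to induced subgraphs. Assume that $G$ has no clique cutset. If $G$ has no hole, it is complete by Dirac's theorem [Di]. Two cases remain.

**Case 1: $G$ has a hole $C$, but no hole of length four.**

Let $U$ be the set of vertices adjacent to all of $C$. It is a clique, since otherwise there would be a 4-hole. If $V=C\cup U$, then $G$ is a hole or a join.

Otherwise let $D$ be a component of $G-(C\cup U)$. The set $N(D)$ is not a clique, as it would be a cutset. So $N(D)\cap C$ is not a clique. Choose a minimal connected $D'\subseteq D$ with this last property. Lemma 1 gives $C\subseteq N(D')$, and so $|D'|\ge2$ because $D'\cap U=\varnothing$.

Let $x,y$ be two leaves of a spanning tree of $D'$. By minimality, each of $D'-x$ and $D'-y$ has at most two neighbours on $C$. These sets cover $D'$, so $|C|\le4$, a contradiction.

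**Case 2: $G$ has a hole of length four.**

We use a device from the theory of weakly chordal graphs [HHM]. Choose a maximal anticonnected set $A$, with $|A|\ge2$, whose set $B$ of common neighbours is not a clique. The 4-hole shows that such a set exists. If $V=A\cup B$, then $G$ is a join.

Otherwise let $D$ be a component of $G-(A\cup B)$. Every $x\in D$ has a non-neighbour in $A$, so $N(x)\cap B$ is a clique by maximality. As before, $N(D)$ is not a clique. Hence one of $N(D)\cap B$ and $N(D)\cap A$ is not a clique.

*Subcase 2a: $N(D)\cap B$ is not a clique.* There is an induced path $p_0p_1\dots p_{l+1}$ with nonadjacent ends in $B$ and interior in $D$. Since $N(p_1)\cap B$ is a clique, $l\ge2$.

We claim that no $a\in A$ is nonadjacent to two consecutive vertices of this path. Otherwise, since $a$ is adjacent to both ends, there is a hole $C=ap_i\dots p_j$ with $j-i\ge3$. Choose $a'\in A\setminus\{a\}$ nonadjacent to $a$, and consider the connected sets
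$$L=\{a',p_0,\dots,p_{i-1}\},\qquad R=\{a',p_{j+1},\dots,p_{l+1}\}.$$
Apply Lemma 1 three times.

- The set $L\cup R$ has neighbours $p_i,p_j$. Since the path is induced, $a'$ must be adjacent to $p_{i+1},\dots,p_{j-1}$.
- The set $L$ now has neighbours $p_i,p_{j-1}$. So $a'$ is adjacent to $p_j$.
- The set $\{a'\}$ now has neighbours $p_{i+1},p_j$. So $a'$ is adjacent to $a$.

This contradiction proves the claim.

Take a shortest path $p_1,a_1,\dots,a_r,p_2$ in $\overline G$ with interior in $A$. By the claim, $r\ge2$. The first six vertices of
$$p_0,\ p_{l+1},\ p_1,\ a_1,\ \dots,\ a_r,\ p_2,$$
labelled $1,\dots,6$, induce an obstruction of type I, a contradiction.

*Subcase 2b: $N(D)\cap B$ is a clique and $N(D)\cap A$ is not.* Choose nonadjacent $b,b'\in B$ with $b\notin N(D)$. Choose an induced path with nonadjacent ends $a,a'\in A$ and interior in $D$. If it had at least two interior vertices, it would form with $b$ a hole of length at least five, and $\{b'\}$ would violate Lemma 1. So some $x\in D$ is adjacent to both $a$ and $a'$.

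Let $S$ be the component of $\overline G[A\cap N(x)]$ containing $a$ and $a'$. We have $S\ne A$ because $x\notin B$. So some $a_1\in A\setminus S$ is nonadjacent to some $a_2\in S$, and necessarily $a_1\notin N(x)$. Choose $a_3\in S\setminus\{a_2\}$ nonadjacent to $a_2$. Then
$$b',\ b,\ x,\ a_1,\ a_2,\ a_3,$$
labelled $1,\dots,6$, induce an obstruction of type II, a contradiction. ∎

## 3. Induced minors give Massey products

### Squarefree algebras

Fix a field $k$, an order on $V$, and integers $r_i\ge0$ for $i\in V$. A *squarefree algebra* is a finite-dimensional graded-commutative dg algebra
$$A=\bigoplus_{J\subseteq V,\ q\ge0}A^q_J$$
with the following properties:

- $A_J^q$ has degree $q+\sum_{i\in J}r_i$, and $A_\varnothing=A^0_\varnothing=k$.
- $dA_J^q\subseteq A_J^{q+1}$.
- $A_I^pA_J^q\subseteq A_{I\cup J}^{p+q}$, and this product is zero if $I\cap J\ne\varnothing$.

We call $J$ the *support* and $q$ the *weight*. Morphisms preserve both. Superscripts on these algebras and their cohomology denote weight. Put $A^+=\bigoplus_{J\ne\varnothing}A_J$.

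Tensor products are taken modulo the summands $A_I\otimes A'_J$ with $I\cap J\ne\varnothing$. This is the coproduct of squarefree algebras, and it satisfies the Künneth formula.

Let $R(K)$ be the squarefree algebra generated by elements $u_i$, of support $\{i\}$ and weight $0$, and $v_i=du_i$, with relations $\prod_{i\in\sigma}v_i=0$ for $\sigma\notin K$. We use two standard facts.

- If all $r_i=1$, the Koszul complex of $k[K]$ maps to $R(K)$ by a quasi-isomorphism of dg algebras [BP2, Lemma 3.2.6].
- If $k=\mathbb Q$ and all $r_i\ge1$, then $R(K)$ is a rational model of $(D^{r_i+1},S^{r_i})^K$. This is the model of [FT], applied to the surjective models $\langle1,u_i,v_i\rangle\to\langle1,u_i\rangle$ of the pairs.

We also recall the cochain description of $R(K)$. Let $u_J=\prod_{i\in J}u_i$, and let $\partial_i$ be the odd derivation sending $u_i$ to $v_i$ and the other generators to zero, so that $d=\sum\partial_i$. View the augmented cochain complex of the full subcomplex $K_J$ as the exterior algebra on $e_i$, $i\in J$, modulo non-faces. Its differential is $\delta=(\sum_{i\in J}e_i)\wedge-$. The rule
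$$e_{i_1}\wedge\dots\wedge e_{i_q}\longmapsto\partial_{i_1}\cdots\partial_{i_q}u_J$$
identifies $\widetilde C^{q-1}(K_J)$ with $R(K)^q_J$. For disjoint supports, the product becomes $\pm f\wedge g$, with a sign depending only on supports and weights.

In particular $H^0(R(K))=k$. If $K$ is a homology sphere of dimension $n-1$, meaning a Gorenstein\* complex, then $H=H(R(K))$ satisfies *duality in weight $n$*: $H^n_V\cong k$, and all pairings
$$H^q_J\times H^{n-q}_{V\setminus J}\to H^n_V$$
are perfect [BP2, §§3.4, 4.6]. Changing the $r_i$ only changes the signs of these pairings.

### The obstruction

Suppose $a,b,c$ are homogeneous cocycles with disjoint supports, $ab=0$ and $bc=de$. Then $\langle a,b,c\rangle$ is represented by $\pm ae$. It contains zero exactly when $[ae]$ lies in the component of $[a]H+H[c]$ of the same support and weight.

The next proposition extends the six-vertex calculation of [DS, GL1]. Unlike the contraction theorem of [GL2], it needs no link condition.

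**Proposition 3.** *If the graph $G$ of a complex $K$ has an obstruction $F$ as an induced minor, then $R(K)$ has a defined triple Massey product of weight-one classes that does not contain zero.*

*Proof.* There are disjoint connected sets $A_1,\dots,A_6$ such that an edge joins $A_i$ to $A_j$ exactly when $ij$ is an edge of $F$. Let $\chi_i$ be the indicator function of $A_i$. Take the 0-cocycles
$$a=\chi_2\ \text{ on }A_1\cup A_2,\qquad b=\chi_3\ \text{ on }A_3\cup A_4,\qquad c=\chi_5\ \text{ on }A_5\cup A_6.$$
Then $ab=0$. On $A_3\cup\dots\cup A_6$ we have $\delta\chi_5=\chi_3\wedge\chi_5=\pm bc$. So the Massey product is represented by $\pm\chi_2\wedge\chi_5$.

The relevant component of its indeterminacy consists of the classes $\chi_2\wedge g+h\wedge\chi_5$. Here $g$ is locally constant on $G[A_3\cup\dots\cup A_6]$, and $h$ is locally constant on $G[A_1\cup\dots\cup A_4]$. Write $g_i,h_i$ for their values on $A_i$.

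Every cycle of $F$ lifts to a closed walk in $G$ by inserting paths inside the sets $A_i$. The 1-cochains above vanish on the inserted paths.

*Type I.* Use the cycle $2,5,3,1,4$. The values of $\chi_2\wedge g$ and $h\wedge\chi_5$ on its lift are $g_5-g_4$ and $h_2-h_3$. They vanish because of the paths $5,3,6,4$ and $2,4,1,3$.

*Type II.* Use the cycle $2,5,1,6$. The values are $g_5-g_6$ and $h_2-h_1$. They vanish because of the paths $5,3,6$ and $2,4,1$.

In both cases $\chi_2\wedge\chi_5$ takes the value $1$, so its class is not in the indeterminacy. ∎

## 4. Proving formality

Call a squarefree algebra *formal* if a zigzag of quasi-isomorphisms of squarefree algebras connects it to one with zero differential. This implies formality in the usual sense. Call $M$ *reduced* if $M^0=k$.

**Lemma 4.** *If $A$ is formal and $H^0(A)=k$, there are a reduced $M$ and quasi-isomorphisms $\varphi:M\to A$ and $\psi:M\to H(A)$ with $H(\varphi)=H(\psi)$.*

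*Proof.* Given quasi-isomorphisms $X\to Z\leftarrow Y$, tensor $X$ with acyclic algebras $\langle1,y,dy\rangle$ until the map to $Z$ is surjective. The fibre product with $Y$ then maps quasi-isomorphically to both $X$ and $Y$. Repeating this shortens any zigzag to $A\leftarrow M\to H(A)$.

Replace $M$ by its quasi-isomorphic subalgebra $k\oplus N\oplus M^{\ge2}$, where $N$ is a homogeneous complement of $dM^0$ in $M^1$. Finally, adjust $\psi$ by an automorphism of $H(A)$. ∎

The use of duality in the next lemma adapts an idea of Fernández and Muñoz [FM], with weight in place of degree.

**Lemma 5.** *Let $f:A'\to A$ be a morphism, with $A'$ formal and $H^0(A')=k$. Suppose that, for some $s\ge1$, the map $H^q(f)$ is bijective for $q<s$ and injective for $q=s$. Then $A$ is formal if either*

(i) *$H^q(A)=0$ for $q>s$, or*

(ii) *$H(A)$ satisfies duality in some weight $n\le2s$.*

*Proof.* Put $H=H(A)$. Consider reduced algebras $M$ with morphisms $\varphi:M\to A$ and $\psi:M\to H$ satisfying:

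$(*)$ The maps $H(\varphi)$ and $H(\psi)$ are equal, surjective, and bijective in weights at most $s$.

To obtain one, apply Lemma 4 to $A'$ and compose with $f$ and $H(f)$. Then adjoin closed generators for a homogeneous basis of a complement to the image in $H$. These have weight at least $s$, so $(*)$ holds.

Suppose a homogeneous cocycle $w$ of support $I$ represents a nonzero class in $\ker H(\varphi)$. Adjoin a generator $y$ of support $I$ with $dy=w$. Its weight $p$ is at least $s$, and the new algebra is
$$M'=M\oplus\bigoplus_{J\cap I=\varnothing}yM_J.$$
Since $M$ is reduced and $[w]\ne0$, cohomology in weights at most $s$ is unchanged.

Choose a homogeneous $\varphi(y)$ with $d\varphi(y)=\varphi(w)$. Since $\psi(w)=0$, any choice of $\psi(y)\in H^p_I$ extends $\psi$. We show that some choice preserves $(*)$. In case (i), $\psi(y)=0$ works.

In case (ii), write a cocycle of weight $n$ and support $V$ as
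$$z=ya+b,\qquad a\in M^{n-p}_{V\setminus I},\quad b\in M^n_V.$$
Then $da=0$. Define the linear map $\lambda(z)=[\varphi(z)]-\psi(b)\in H^n_V$.

Suppose $\psi(a)=0$. As $n-p\le s$, condition $(*)$ gives $a=de$ for some $e$. Then $z$ is cohomologous to a cocycle $b\pm we$ of $M$. Hence $[\varphi(z)]=\psi(b\pm we)=\psi(b)$, that is, $\lambda(z)=0$.

So $\lambda(z)$ is a linear function of $\psi(a)$. By duality there is $\eta\in H^p_I$ with $\lambda(z)=\eta\,\psi(a)$ for all such $z$. Set $\psi(y)=\eta$. Then $H(\varphi)=H(\psi)$ in weight $n$ and support $V$.

Now let $z$ be any homogeneous cocycle of $M'$. For every cocycle $x\in M$ of complementary weight and support,
$$\big([\varphi(z)]-\psi(z)\big)\psi(x)=[\varphi(zx)]-\psi(zx)=0.$$
Surjectivity and duality give $[\varphi(z)]=\psi(z)$. Thus $(*)$ holds for $M'$.

This step changes only supports containing $I$, and in support $I$ it lowers the dimension of the kernel by one. Treating supports in order of increasing size, we remove the kernel in finitely many steps. Then $\varphi$ and $\psi$ are quasi-isomorphisms. ∎

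The next lemma is an algebraic counterpart of the gluing decomposition of Grbić and Theriault [GT].

**Lemma 6.** *Let $K=K_1\cup K_2$, where $K_j$ has vertex set $V_j$ and $\sigma=V_1\cap V_2$ is a possibly empty face of both. If $R(K_1)$ and $R(K_2)$ are formal, so is $R(K)$.*

*Proof.* Put $W_j=V_j\setminus\sigma$. Let $\Lambda_j$ be the algebra with basis $u_I$, $I\subseteq W_j$, and zero differential. Killing the other generators gives a surjection $R(K_j)\to\Lambda_j$. For any surjections $A_j\to\Lambda_j$, put
$$P(A_1,A_2)=(A_1\otimes\Lambda_2)\times_{\Lambda_1\otimes\Lambda_2}(\Lambda_1\otimes A_2).$$
By the Mayer–Vietoris sequence, $P$ preserves quasi-isomorphisms between such surjections.

The algebra $R(K)$ is the fibre product of $R(K_1)\otimes\Lambda_2$ and $\Lambda_1\otimes R(K_2)$ over $R(\Delta_\sigma)\otimes\Lambda_1\otimes\Lambda_2$, where $\Delta_\sigma$ is the simplex on $\sigma$. Since $H(R(\Delta_\sigma))=k$, the map $R(K)\to P(R(K_1),R(K_2))$ is a quasi-isomorphism.

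Let $E_j$ be the quotient of $R(\Delta_{W_j})$ by the dg ideal generated by $u_iv_l$ and $v_iv_l$ for $i<l$. In each nonempty support $I\subseteq W_j$ it has basis $u_I,du_I$. So $E_j^+$ is acyclic, $E_j$ vanishes in weights at least two, and $E_j$ surjects onto $\Lambda_j$.

Put $H_j=H(R(K_j))$ and take $M_j$ from Lemma 4. There are quasi-isomorphisms
$$R(K_j)\to R(K_j)\otimes E_j\leftarrow M_j\otimes E_j\to H_j\otimes E_j\to F_j:=\frac{H_j\otimes E_j}{H_j^+\otimes E_j^+}.$$
All these algebras surject onto $\Lambda_j$: multiply the maps on the tensor factors, sending $M_j^+$ and $H_j^+$ to zero. The surjections are compatible, because $M_j^+$ has positive weights and $\Lambda_j$ has weight zero. It therefore suffices to prove that $P(F_1,F_2)$ is formal.

As a complex,
$$P(F_1,F_2)=(H_1^+\otimes\Lambda_2)\oplus(\Lambda_1\otimes H_2^+)\oplus P(E_1,E_2).$$
The cohomology of the last summand has a basis represented by $1$ and the elements $(du_I\otimes u_J,0)$, with $I\subseteq W_1$ and $J\subseteq W_2$ both nonempty. The latter elements annihilate one another and the first two summands. So these representatives and the first two summands span a quasi-isomorphic subalgebra with zero differential. ∎

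### Proof of Theorem A

The implication $1\Rightarrow2$ is standard. Proposition 3 gives $2\Rightarrow3$, and Theorem 2 gives $3\Rightarrow4$, for every $K$.

Let $G\in\mathcal C$, and let $\widehat K$ be its clique complex. We show by induction on the construction of $G$ that $R(\widehat K)$ is formal.

- For a single vertex, $R(\widehat K)$ is quasi-isomorphic to $k$.
- For a hole, apply Lemma 5(ii) with $A'=k$, $s=1$ and $n=2$.
- Joins give tensor products, which preserve formality.
- Clique sums are covered by Lemma 6.

This settles the flag case.

If $K\subseteq\widehat K$ contains the $(s-1)$-skeleton of $\widehat K$, then $R(\widehat K)\to R(K)$ is bijective in weights at most $s$. On cohomology it is therefore bijective below weight $s$ and injective in weight $s$. If $K$ equals that skeleton, apply Lemma 5(i). If $K$ is a sphere of dimension at most three, apply Lemma 5(ii) with $s=2$.

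These arguments work for all $k$ and $r_i$, which gives the variants.

Finally, the flag case shows that conditions 3 and 4 are equivalent for every graph. In particular, $\mathcal C$ is closed under induced subgraphs. To test membership, accept complete graphs and holes. Otherwise split along any join or clique cutset and test both pieces, rejecting if there is no split. Clique cutsets can be found in polynomial time [Ta]. The recursion has depth at most $|V|$. Each non-edge belongs to at most one piece of a split, so each level has at most $|V|^2$ non-complete pieces. ∎

## 5. Polytopes and Coxeter groups

### Proof of Theorem B

(1) Let $K$ be a flag homology sphere of dimension $n-1$ with graph $G\in\mathcal C$. We show by induction that $K$ is a join of cycles and copies of $S^0$.

The graph $G$ is not a single vertex, and if it is a hole we are done. If it is a join, each factor of $K$ is a link in $K$, hence a flag homology sphere, and induction applies. If $G$ has a clique cutset $\sigma$, then $H^1(R(K))_{V\setminus\sigma}\ne0$. Duality gives $H^{n-1}(R(K))_\sigma\ne0$. Since $\sigma$ is a face, this forces $\sigma=\varnothing$ and $n=1$, so $K=S^0$.

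Conversely, the graphs of such joins lie in $\mathcal C$. These joins are dual to products of polygons and segments.

(2) Cutting a simplicial 2-sphere along a missing triangle expresses it as a connected sum of two smaller spheres. Their graphs are induced subgraphs of $G$, and $G$ is their clique sum. So $G\in\mathcal C$ exactly when both smaller graphs are in $\mathcal C$. A 2-sphere with no missing triangle is the boundary of a tetrahedron or is flag. Now apply (1).

(3) The equivalence is part of Theorem A. For its failure in dimension five, truncate an edge of the bottom face of a pentagonal prism. The resulting polytope $Q$ is flag. It has four quadrilateral and four pentagonal facets, so it is not a prism.

Exactly two facets miss the top face. Wedge once at each of them to obtain a simple 5-polytope $P$. By [BBCG], $\mathcal Z_P$ is homeomorphic to $(D^{r_i+1},S^{r_i})^{K_Q}$, with $r_i=3$ at these two facets and $r_i=1$ elsewhere. By (1) and Theorem A, it is not formal. But the facet graph of $P$ is the join of a 5-clique and a 5-cycle, which lies in $\mathcal C$. ∎

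### Proof of Theorem C

Suppose $G\in\mathcal C$. For a vertex, $\mathcal R_K$ is an interval. For a hole it is a closed orientable surface. Joins give products. For a clique sum, $\mathcal R_K$ is a connected union of copies of $\mathcal R_{K_1}$ and $\mathcal R_{K_2}$, glued in pairs along disjoint cubes. It is therefore homotopy equivalent to a wedge of these copies and circles.

By induction $\mathcal R_K$ is formal. So its fundamental group, which is $[W_G,W_G]$ by [PV], is 1-formal.

Suppose $G\notin\mathcal C$. Use the rational model $\Omega$ of compatible polynomial forms on the cubical complex $\mathcal R_K\subseteq[-1,1]^V$, with coordinates $t_i$. Take all $r_i=0$ and substitute $u_i=t_i$, $v_i=dt_i$ in the monomial basis. This embeds $R(K)$ in $\Omega$ as a subcomplex and preserves products with disjoint supports. It is a quasi-isomorphism, because integration identifies this subcomplex with the cubical cochains.

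The coordinate reflections grade $\Omega$ by characters, indexed by subsets of $V$, and $R(K)_J$ has character $J$. Characters multiply by symmetric difference. Hence, for the three classes of Proposition 3, both the Massey representative and the relevant component of the indeterminacy are the same in $\Omega$ as in $R(K)$.

We obtain a triple Massey product of degree-one classes that does not contain zero. This excludes formality of $\mathcal R_K$ and 1-formality of its fundamental group. ∎

## 6. Proof of Theorem D

Take $k=\mathbb Q$ and all $r_i=1$. Let $\Phi$ be a 3-SAT formula in $N\ge2$ variables, each clause being an ordered triple of literals. We construct in polynomial time a 2-complex and a sphere whose moment-angle complexes are formal exactly when $\Phi$ is unsatisfiable.

### Step 1: encoding the formula

Let $W$ consist of two vertices $x,y$ and all pairs $(\ell,i)$, where $\ell$ is a literal and $i\in\{1,2,3\}$. Give $(\ell,i)$ colour $i$, give $x$ colour $1$, and give $y$ colour $3$.

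Arrange $W$ in cyclically ordered layers. First comes $\{x\}$. Then, for $i=1,2,3$ in turn, come the $N$ layers $\{(t,i),(\neg t,i)\}$, one for each variable $t$. Last comes $\{y\}$. Let $\Gamma$ be the graph joining all vertices in consecutive layers. In particular $xy$ is an edge.

Call a triple $\{(\ell_1,1),(\ell_2,2),(\ell_3,3)\}$ *bad* if two of its literals are complementary, or if $\neg\ell_1\vee\neg\ell_2\vee\neg\ell_3$ is a clause. Let $L$ be the 2-complex on $W$ with all edges, all triangles using at most two colours, and all bad triangles.

A *transversal* $J$ contains one vertex from each layer, so $\Gamma_J$ is a cycle. It contains no bad triple exactly when its three truth assignments agree and satisfy $\Phi$.

Without its bad triangles, $L_J$ is the 2-skeleton of a union of three simplices, one for each pair of colours. By the nerve theorem, the colouring identifies its first homology with $H_1(\partial\Delta^2)=\mathbb Q$. This group is generated by $\Gamma_J$, and also by the boundary of any three-coloured triangle. So
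$$[\Gamma_J]\ne0\text{ in }H_1(L_J)\iff J\text{ contains no bad triple}.$$

Every other induced cycle of $\Gamma$ contains two vertices of one layer. It is then a 4-cycle within three consecutive layers. It uses at most two colours, so it bounds in $L$ on its own vertices. Since induced cycles generate the first homology of a graph, we conclude:

$(**)$ If $\Phi$ is unsatisfiable, then $H_1(\Gamma_J)\to H_1(L_J)$ is zero for every $J\subseteq W$.

### Step 2: the 2-complex

Add four vertices $\alpha,\alpha',\gamma,\gamma'$. Let $K$ have all edges except $\alpha\alpha'$, $\gamma\gamma'$ and $\alpha'\gamma'$. Its triangles are:

- the triangles of $L$;
- $\alpha'*e$ and $\gamma'*e$, for every edge $e$ of $\Gamma$;
- $\gamma*e$, for every edge $e\ne xy$ of $\Gamma$;
- $\alpha xy$, $\alpha\gamma x$ and $\alpha\gamma y$.

The graph of $K$ is the join of a clique with the path $\alpha',\gamma,\alpha,\gamma'$, so it is chordal.

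**Suppose $\Phi$ is satisfiable.** Choose a transversal $J$ with no bad triple. Put $C=\Gamma_J$, and let $Q$ be the path obtained from $C$ by deleting the edge $xy$. Choose a 1-cocycle $b$ on $K_J=L_J$ with $b(C)\ne0$. After adding a coboundary, $b(xy)=0$. Choose a function $f$ on $J$ with $\delta f=b$ along $Q$. Then $f(x)\ne f(y)$.

Let $a=e_\alpha$ with support $\{\alpha,\alpha'\}$, and let $c=e_\gamma$ with support $\{\gamma,\gamma'\}$. The list of triangles gives $ab=0$ and $bc=\pm d(fc)$. So $\langle a,b,c\rangle$ is represented by $\pm e_\alpha\wedge f\wedge e_\gamma$. Its value on the oriented 2-sphere
$$\Sigma=(\alpha'*C)\cup(\gamma*Q)\cup\alpha xy\cup\alpha\gamma x\cup\alpha\gamma y$$
is $\pm(f(x)-f(y))\ne0$.

The relevant indeterminacy consists of classes $e_\alpha\wedge g+h\wedge e_\gamma$. Here $g$ and $h$ are 1-cocycles on $K_{J\cup\{\gamma,\gamma'\}}$ and $K_{J\cup\{\alpha,\alpha'\}}$ respectively. Up to sign, the two terms evaluate on $\Sigma$ to $g(\operatorname{lk}_\Sigma\alpha)$ and $h(\operatorname{lk}_\Sigma\gamma)$.

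The first link is homologous to $C$ through $\gamma*Q$, and $C$ bounds $\gamma'*C$. The second is homologous to $C$ through $\alpha xy$, and $C$ bounds $\alpha'*C$. So both values vanish. The Massey product does not contain zero, and $\mathcal Z_K$ is not formal.

**Suppose $\Phi$ is unsatisfiable.** We show that all products in $H(R(K))^+$ vanish. Since $\dim K=2$, only the weights $(1,1)$ and $(1,2)$ matter.

A nonzero homogeneous class of weight one has support in $\{\alpha,\alpha',\gamma,\gamma'\}$, and is represented by a multiple of $e_{\alpha'}$ or $e_{\gamma'}$. A product of two such classes with disjoint supports lies in the first cohomology of a path, so it vanishes.

Let $\beta$ be a 1-cocycle with support disjoint from that of the weight-one class. The value of $e_{\alpha'}\wedge\beta$ on a 2-cycle is the value of $\beta$ on the link of $\alpha'$ in that cycle. This link is a 1-cycle of $\Gamma$ within the support of $\beta$, so the value is zero by $(**)$. The same applies to $e_{\gamma'}$.

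Katthän proved that the face ring of a complex of dimension at most three is Golod whenever its Koszul homology has trivial product [Ka, Theorem 4.1]. The Koszul complex of a Golod ring is quasi-isomorphic, as a commutative dg algebra, to its homology with trivial product [Av, Theorem 2.3]. Thus $\mathcal Z_K$ is rationally a wedge of spheres, and is formal. This proves Theorem D for 2-complexes.

For Step 3 we need $R(K)$ to be formal as a squarefree algebra in this case. Let $M$ be its multigraded minimal Sullivan model. As $M$ models a wedge of spheres, $H(M)^+\to M^+/(M^+)^2$ is injective. A homogeneous left inverse defines a quasi-isomorphism $M\to H(M)$. Factoring out the acyclic ideal of non-squarefree multidegrees gives the required zigzag.

### Step 3: the sphere

We use Murai's generalized Bier spheres [Mu], and verify the properties we need. Let $V$ be the vertex set of $K$ and $m=|V|$. Let $\mathcal M$ be the set of vectors $a\in\{0,1,2,3\}^V$ with $\sum a_i\le3$ and $\{i:a_i>0\}\in K$. Let $B$ be the complex with facets
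$$F_a=(V\times\{0,1,2,3\})\setminus\{(i,a_i):i\in V\},\qquad a\in\mathcal M.$$
It is a proper, full-dimensional subcomplex of the sphere $T=(\partial\Delta^3)^{*m}$.

For $F\in T$, put $a(F)_i=\min\{j:(i,j)\notin F\}$. If $F\subseteq F_a$, then $a(F)\le a$. Hence $F\in B$ exactly when $a(F)\in\mathcal M$. The faces with $a(F)=a$ form the interval from $\{(i,j):j<a_i\}$ to $F_a$. So ordering the facets by $\sum a_i$ is a shelling whose restriction faces have at most three vertices.

It follows that $B$ is a ball of dimension $3m-1$ [DK], and that its $h$-vector vanishes beyond degree three. Since $k[B]$ is Cohen–Macaulay, its regularity is at most three. That is, $H^q(R(B))=0$ for $q>3$.

The description of faces also shows that $K$ is the full subcomplex of $B$ on $V\times\{0\}$. Moreover, $B$ is contained in $K*\Delta_{V\times\{1,2,3\}}$ and has the same 2-skeleton.

Let $S=\partial B$. This is a sphere of dimension $3m-2$ with $O(m^4)$ facets, computable in polynomial time. It contains every face $F\in B$ with $|F|\le3m-4$. Indeed, put $b_i=\max\{j:(i,j)\notin F\}$. Then $\sum b_i\ge3m-|F|\ge4$, so $F$ also lies in the facet $F_b$ of $T$, which is not in $B$. In particular, $K$ is a full subcomplex of $S$.

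If $\Phi$ is satisfiable, the Massey product of Step 2 persists in $R(S)$, because $R(S)_J=R(K)_J$ for $J\subseteq V\times\{0\}$. So $\mathcal Z_S$ is not formal.

If $\Phi$ is unsatisfiable, then $R(K*\Delta_{V\times\{1,2,3\}})$ is formal. Lemma 5(i) with $s=3$ shows that $R(B)$ is formal. Lemma 5(ii), applied to $R(B)\to R(S)$ with $s=3m-4$ and $n=3m-1\le2s$, shows that $R(S)$ is formal. ∎
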